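\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nin}{\noindent}
\begin{document}

\begin{center}
{\bf THE EXACT VALUE OF THE LIL CONSTANT IN BANACH SPACE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\nin We determine the almost sure value of $\limsup\|S_n\|/c_n$ for sums of i.i.d.\ random variables in an arbitrary separable Banach space, without assuming that $S_n/c_n\to0$ in probability. The answer is a series test built from first moments and truncated weak variances, optimized over martingales in the dual unit ball. It replaces the two bounds of Einmahl and Li by an identity, for a larger class of normalizing sequences, and it identifies the constant in the bounded law of the iterated logarithm. Every value between the two earlier bounds occurs. The proof rests on a Fuk-Nagaev type inequality whose upper and lower estimates match.
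\end{abstract}

\section{Introduction}

Throughout, $B$ is a real separable Banach space, $B_1^*$ is the unit ball of its dual $B^*$, and $X,X_1,X_2,\ldots$ are i.i.d.\ $B$-valued random variables with partial sums $S_n$. We write $Lt=\log(t\vee e)$, $LLt=L(Lt)$ and $a_n=\sqrt{2nLLn}$. Ledoux and Talagrand (1988) found out when the bounded law of the iterated logarithm (LIL) holds.\medskip

\nin{\bf Theorem A} {\it The constant $\limsup_n\|S_n\|/a_n$ is finite if and only if
\be \E X=0,\qquad \E\|X\|^2/LL\|X\|<\infty, \label{LT}\ee
$\sigma^2:=\sup_{f\in B_1^*}\E f^2(X)$ is finite, and $\{S_n/a_n\}$ is bounded in probability.}\medskip

If moreover $S_n/a_n\to0$ in probability, this constant equals $\sigma$. To identify it in general is Problem 5 on page 457 of Ledoux and Talagrand (1991). For $\E\|X\|^2<\infty$, de Acosta, Kuelbs and Ledoux (1983) placed it between $\sigma\vee\beta_0$ and $\sigma+\beta_0$, where $\beta_0=\limsup_n\E\|S_n\|/a_n$, and they showed that the lower bound is the true value in $c_0$. Einmahl and Li (2008, Theorem 5) removed the second moment assumption and allowed other normalizations. Put
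$$H(t)=\sup_{f\in B_1^*}\E f^2(X)I\{\|X\|\le t\},$$
$$\alpha_0=\sup\Big\{\alpha\ge0:\ \sum_{n=1}^\infty\frac1n\exp\Big(-\frac{\alpha^2c_n^2}{2nH(c_n)}\Big)=\infty\Big\}.$$

\nin{\bf Theorem B} {\it Suppose that $c_n/\sqrt n\nearrow\infty$ and that, for each $\epsilon>0$, $c_n/c_m\le(1+\epsilon)n/m$ whenever $n>m\ge m_\epsilon$. If $\E X=0$ and
\be \sum_{n=1}^\infty\PP\{\|X\|\ge c_n\}<\infty, \label{MOM}\ee
then, with $\beta_0=\limsup_n\E\|S_n\|/c_n$,
\be \alpha_0\vee\beta_0\le\limsup_{n\to\infty}\|S_n\|/c_n\le\alpha_0+\beta_0\quad\mbox{a.s.}\label{EL}\ee}

The two sides of (\ref{EL}) can differ by a factor 2, and we know of no later result which closes this gap. Einmahl and Li also record as open whether, for $c_n=a_n$, the lower bound gives the true value in spaces other than $c_0$.

In this paper we find the exact value of the $\limsup$, in every separable Banach space and for all the sequences of Theorem B. The formula is variational. Some refinement of this kind is unavoidable, since we also show that $\sigma$ and $\beta_0$ do not determine the $\limsup$. The upper bound in (\ref{EL}) is attained by a bounded random variable in $\ell_1$, and even in $c_0$ the lower bound can be strict once $\E\|X\|^2=\infty$.

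\section{Statement of main results}

For $t\ge0$ and $f\in B^*$ let
$$S_n(t)=\sum_{i=1}^nX_iI\{\|X_i\|\le t\},\qquad \sigma_t(f)=\big(\E f^2(X)I\{\|X\|\le t\}\big)^{1/2}.$$
Let $\F_n$ be the $\sigma$-field generated by $X_1,\ldots,X_n$, and let $\D_n$ be the set of $\F_n$-measurable maps $\phi:\Omega\to B_1^*$ with finitely many values. Each $\phi\in\D_n$ defines a martingale $\phi_i=\E[\phi\,|\,\F_i]$, $0\le i\le n$, in $B_1^*$. We evaluate the nonrandom seminorm $\sigma_t$ along this martingale and set
\be V_n(\phi,t)=\sum_{i=1}^n\big(\E\,\sigma_t(\phi_i)\big)^2,\qquad
J_n(x,t)=\inf_{\phi\in\D_n}\frac{\big(x-\E\,\phi(S_n(t))\big)_+^2}{2V_n(\phi,t)},\quad x>0. \label{J}\ee
If $V_n(\phi,t)=0$, then $\phi(S_n(t))=0$ a.s.\ and the quotient is $\infty$.

Nonrandom $\phi$ give the largest variance $nH(t)$ and lead to $\alpha_0$. Functionals which norm the sum give the largest mean and lead to $\beta_0$. Our main theorem says that the $\limsup$ is governed by the best compromise between the two.

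\begin{theo}\label{T1}
Let $0<c_n\nearrow\infty$, and let $X$ be a $B$-valued random variable such that
\be \sum_{n=1}^\infty\E\big(1\wedge\|X\|/c_n\big)^p<\infty\quad\mbox{for some }0<p<\infty. \label{star}\ee
Then, with probability one and with $\inf\emptyset=\infty$,
\be \limsup_{n\to\infty}\frac{\|S_n\|}{c_n}=\Lambda_0:=\inf\Big\{\lambda>0:\ \sum_{n=1}^\infty\frac1n\exp\big(-J_n(\lambda c_n,c_n)\big)<\infty\Big\}. \label{main}\ee
\end{theo}

No centering is assumed, and $c_n$ is only required to be monotone. For the sequences of Theorem B, condition (\ref{star}) is no restriction.

\begin{cor}\label{C1}
(a) If $c_n/\sqrt n$ is non-decreasing, then (\ref{star}) is equivalent to (\ref{MOM}), and if these conditions fail, $\limsup_n\|S_n\|/c_n=\infty$ a.s.\\
(b) In Theorem \ref{T1} one has $\alpha_0\vee\beta\le\Lambda_0\le\alpha_0+\beta$, where $\beta=\limsup_n\E\|S_n(c_n)\|/c_n$.
\end{cor}

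Under the assumptions of Theorem B, $\E\|S_n-S_n(c_n)\|=o(c_n)$ (Einmahl and Li (2008), Sect.\ 4.1), so $\beta=\beta_0$ and (b) contains (\ref{EL}). For general monotone sequences, (\ref{star}) cannot be weakened to (\ref{MOM}); see the end of Sect.\ 5.

Under the classical moment condition we obtain a normalization for which the constant is exactly one. Normalizations of this kind, adapted to the law of $X$, go back to Klass (1976) on the line and to Einmahl (1993) in Banach space. Here we need neither weak second moments nor any hypothesis on the size of $S_n$ in probability.

\begin{theo}\label{T2}
Assume (\ref{LT}) and $\PP\{X\ne0\}>0$. Put
$$\gamma_n=\sup_{\phi\in\D_n}\Big\{\E\,\phi(S_n)+\sqrt{2V_n(\phi,a_n)LLn}\Big\}.$$
Then $\limsup_n\|S_n\|/\gamma_n=1$ a.s.
\end{theo}

The martingales can often be eliminated. If $\sigma<\infty$, let $\sigma(f)=(\E f^2(X))^{1/2}$ and let $K=\{\E[\xi X]:\E\xi^2\le1\}$ (weak integrals) be the unit ball of the reproducing kernel Hilbert space of $X$. Define
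$$\gamma_n^-=\sup_{h\in K}\E\|S_n+a_nh\|,\qquad \gamma_n^+=\E\sup_{f\in B_1^*}\{f(S_n)+a_n\sigma(f)\}.$$

\begin{cor}\label{C2}
In Theorem \ref{T2} suppose that $\{f^2(X):f\in B_1^*\}$ is uniformly integrable, as is the case if $\E\|X\|^2<\infty$. Then $\gamma_n^-\sim\gamma_n\sim\gamma_n^+$, and so
$$\limsup_{n\to\infty}\|S_n\|/\gamma_n^\pm=1\quad\mbox{a.s.}$$
\end{cor}

In the next theorem $c_n=a_n$, and $\Lambda$ denotes the almost sure value of $\limsup_n\|S_n\|/a_n$.

\begin{theo}\label{T3}
Let $b>0$.\\
(a) There is a symmetric $X$ in $\ell_1$ with $\|X\|=1$, $\sigma=1$, $\beta_0=b$ and $\Lambda=1+b$.\\
(b) If $s>0$ and $s\vee b<\lambda\le s+b$, there is a bounded symmetric $X$ in $\mathbb R\oplus_\infty\ell_1$ with $\sigma=s$, $\beta_0=b$ and $\Lambda=\lambda$.\\
(c) There is a symmetric $X$ in $c_0$ satisfying (\ref{LT}) with $\sigma=1$, $\beta_0=b$ and $\Lambda=\sqrt{1+b^2}$. For this $X$ one has $\limsup_n\|S_n\|/\gamma_n^->1$ a.s.
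\end{theo}

Thus uniform integrability cannot be dropped from Corollary \ref{C2}, and the martingale $\phi_i$ in (\ref{J}) cannot be replaced by its mean.

Sect.\ 3 contains the main step, a two-sided inequality of Fuk-Nagaev type which does not depend on the rest of the paper. For Gaussian measures, representations by adapted drifts are due to Bou\'e and Dupuis (1998) and Borell (2000); see also van Handel (2018). Their dual form, a supremum over martingales, appears in spin glass theory in Mourrat (2023) and, for large deviations of the ground state energy, in Chen et al.\ (2026). The shape of (\ref{J}) is related to these ideas. Since no Gaussian approximation of $\|S_n\|$ is available in a general space, we argue directly with the sums. Theorem \ref{T1} is proved in Sect.\ 4, and the other results in Sect.\ 5.

\section{A two-sided Fuk-Nagaev type inequality}

Fix $n\ge1$ and a Borel map $y:B\to B$ such that $Y=y(X)$ has $\E\|Y\|^2<\infty$. Put $Y_i=y(X_i)$, $T=\sum_{i=1}^nY_i$, $\sigma_Y(f)=(\E f^2(Y))^{1/2}$ and $\tau=\sqrt n\sup_{f\in B_1^*}\sigma_Y(f)$. For $\phi\in\D_n$, $u\ge0$ and $x>0$ define
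$$v(\phi)=\Big(\sum_{i=1}^n(\E\,\sigma_Y(\phi_i))^2\Big)^{1/2},\qquad q(u)=\sup_{\phi\in\D_n}\{\E\,\phi(T)+uv(\phi)\},$$
$$J(x)=\inf_{\phi\in\D_n}\frac{(x-\E\,\phi(T))_+^2}{2v^2(\phi)}.$$
The function $q$ is continuous and non-decreasing, and
\be \sqrt{2J(x)}=\inf\{u\ge0:q(u)>x\}. \label{inv}\ee
By separability, $\sup_\phi\E\,\phi(T)=\E\|T\|$. Using also nonrandom $\phi$ and the symmetry $\phi\mapsto-\phi$, we see that
\be \E\|T\|\vee u\tau\le q(u)\le\E\|T\|+u\tau,\qquad q(\theta u)\le\theta q(u)\quad(\theta\ge1). \label{basic}\ee

\begin{theo}\label{T4}
Let $p\ge2$ and $0<\epsilon<1$. There is a constant $C$, depending only on $p$ and $\epsilon$, such that for all $x>0$, with $\Delta=n\E\|Y\|^p/x^p$,
$$C^{-1}e^{-J((1+\epsilon)x)}-\Delta\ \le\ \PP\{\|T\|>x\}\ \le\ C\big(e^{-J((1-\epsilon)x)}+\Delta\big).$$
\end{theo}

Theorem 4 of Einmahl and Li (2008) is an upper estimate which corresponds to the bound $J(x)\ge(x-\E\|T\|)_+^2/(2\tau^2)$. It also covers maxima and summands that are not identically distributed, which ours does not. We begin with bounded variables.

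\begin{prop}\label{P}
For $0<\epsilon<1$ there is a constant $C=C(\epsilon)$ such that, whenever $\|y\|\le M$ with $M>0$, and $u\ge0$,
\begin{align}
\PP\{\|T\|>(1+\epsilon)q(u)+CMu^2\}&\le Ce^{-u^2/2},\label{up}\\
\PP\{\|T\|\ge(1-\epsilon)q(u)-CM(1+u^2)\}&\ge C^{-1}e^{-u^2/2}.\label{low}
\end{align}
\end{prop}

\subsection{The upper estimate}

We use Theorem 1.1(c) of Klein and Rio (2005), after a change of scale.\medskip

\nin{\bf Fact A} {\it Let $\xi_1,\ldots,\xi_k$ be independent, and let $\mathcal S$ be a countable set of $k$-tuples $(s^1,\ldots,s^k)$ of measurable functions with $|s^i|\le b$, $\E s^i(\xi_i)=0$ and $\sum_i\E s^i(\xi_i)^2\le w^2$. Then $W=\sup_{s\in\mathcal S}\sum_is^i(\xi_i)$ satisfies
$$\PP\{W\ge\E W+x\}\le\exp\Big(-\frac{x^2}{2w^2+4b\,\E W+3bx}\Big),\quad x>0.$$}

Take $x=r(w^2+2b\,\E W)^{1/2}+3br^2/2$ and note that $r(2b\,\E W)^{1/2}\le\kappa\E W+br^2/(2\kappa)$. This gives, for $r\ge0$ and $0<\kappa\le1$,
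\be \PP\{W>(1+\kappa)\E W+rw+2br^2/\kappa\}\le e^{-r^2/2}. \label{KR}\ee
Inequality (\ref{KR}) remains true for $W=\sup_s\{\sum_is^i(\xi_i)+t_s\}$, where the $t_s$ are bounded nonnegative constants. Indeed, with $N$ further independent random signs $\varepsilon_l$ we have
$$t_s=\sup_{\theta\in\{-1,1\}^N}\sum_{l=1}^Nt_s\theta_l\varepsilon_l/N.$$
The new summands are bounded by $b$ for large $N$, and they increase $w^2$ by at most $\sup_st_s^2/N$. Now let $N\to\infty$.

Let $K_Y=\{\E[\xi Y]:\E\xi^2\le1\}$. This bounded set contains $0$, and $\sup_{h\in K_Y}f(h)=\sigma_Y(f)$. Let $\mathcal C$ be the class of convex $F:B\to\mathbb R$ for which $F(x)-\|x\|$ is nonnegative and bounded. For $0\le k\le n$ and $r\ge0$ put $Z=\sum_{i=1}^k(Y_i-\E Y)$ and
$$Q_{k,r}F(x)=\E\sup_{h\in K_Y}F(x+Z+r\sqrt k\,h).$$
By Jensen's inequality, $Q_{k,r}F(x)\ge\E F(x+Z)\ge F(x)$, and $Q_{k,r}$ maps $\mathcal C$ into itself. Fix an integer $m\ge2$ and write $e(r)=r\tau/m+4Mm^2r^2$.

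\begin{lem}\label{L1}
For $F\in\mathcal C$, $x\in B$ and $r\ge0$,
$$\PP\{F(x+Z)>(1+2m^{-2})Q_{k,r}F(x)+e(r)\}\le me^{-r^2/2}.$$
\end{lem}
{\bf Proof.} The function $F$ is 1-Lipschitz. Taking supporting affine functions at the points of a countable dense set, we can write $F=\sup_j(f_j+t_j)$ with $f_j\in B_1^*$ and $t_j=\inf(F-f_j)\in[0,F(0)]$. Let $\sigma_*=\tau/\sqrt n$. For $1\le l\le m$ let $G_l$ be the same supremum restricted to those $j$ for which $(l-1)\sigma_*/m\le\sigma_Y(f_j)\le l\sigma_*/m$; empty classes are discarded. Then $F=\max_lG_l$ and
\be Q_{k,r}F(x)\ge\E G_l(x+Z)+r\sqrt k\,(l-1)\sigma_*/m. \label{slice}\ee
The variable $W=G_l(x+Z)+\|x\|$ is a supremum of the sums $f_j(Z)$ plus bounded nonnegative constants, and $\E W\le2Q_{k,r}F(x)$. Apply (\ref{KR}) with $b=2M$, $w=\sqrt k\,l\sigma_*/m$ and $\kappa=m^{-2}$. Outside an event of probability at most $e^{-r^2/2}$,
$$G_l(x+Z)\le\E G_l(x+Z)+r\sqrt k\,l\sigma_*/m+2m^{-2}Q_{k,r}F(x)+4Mm^2r^2.$$
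Since $\sqrt k\,\sigma_*\le\tau$, the lemma follows from (\ref{slice}) and a union bound. $\Box$\medskip

\nin{\bf Proof of (\ref{up}).} Put $n_l=\lfloor ln/m\rfloor$, $k_l=n_l-n_{l-1}$, $Z_l=\sum_{n_{l-1}<i\le n_l}(Y_i-\E Y)$ and $U_l=\E T+Z_1+\cdots+Z_l$, so that $U_m=T$. For ${\bf r}=(r_1,\ldots,r_m)\in\{1,2,\ldots\}^m$, with Euclidean length $|{\bf r}|$, define functions in $\mathcal C$ by
$$F_m^{\bf r}=\|\cdot\|,\qquad F_{l-1}^{\bf r}=Q_{k_l,r_l}F_l^{\bf r}.$$
Thus $F_l^{\bf r}$ depends only on $r_{l+1},\ldots,r_m$. We claim that
\be F_0^{\bf r}(\E T)\le q(|{\bf r}|)+|{\bf r}|\tau/\sqrt m. \label{claim}\ee
Let $\eta>0$ and $x_0=\E T$. Choose successively $\F_{n_l}$-measurable $h_l$, with values in a countable dense subset of $K_Y$, such that $x_l=x_{l-1}+Z_l+r_l\sqrt{k_l}\,h_l$ satisfies
$$F_l^{\bf r}(x_l)\ge\sup_{h\in K_Y}F_l^{\bf r}(x_{l-1}+Z_l+r_l\sqrt{k_l}\,h)-\eta.$$
As $Z_l$ is independent of $x_{l-1}$, we get $\E F_l^{\bf r}(x_l)\ge\E F_{l-1}^{\bf r}(x_{l-1})-\eta$, and hence $F_0^{\bf r}(\E T)\le\E\|x_m\|+m\eta$. Take $\phi\in\D_n$ with $\E\|x_m\|\le\E\,\phi(x_m)+\eta$, and put $b_i=(\E\,\sigma_Y(\phi_i))^2$. Then $\E\,\phi(h_l)=\E\,\phi_{n_l}(h_l)\le\sqrt{b_{n_l}}$, so
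$$F_0^{\bf r}(\E T)\le\E\,\phi(T)+|{\bf r}|\Big(\sum_{l=1}^mk_lb_{n_l}\Big)^{1/2}+(m+1)\eta.$$
By conditional Jensen the $b_i$ are non-decreasing, and they lie in $[0,\tau^2/n]$. Therefore
$$\sum_{l=1}^mk_lb_{n_l}-v^2(\phi)\le\sum_{l=1}^m(k_l-1)_+(b_{n_l}-b_{n_{l-1}})\le\frac nm\cdot\frac{\tau^2}n.$$
This proves (\ref{claim}).

Next we define a random vector ${\bf R}$, starting from its last coordinate. Given $R_{l+1},\ldots,R_m$, let $R_l$ be the least integer $r\ge1$ for which
\be F_l^{\bf R}(U_l)\le(1+2m^{-2})Q_{k_l,r}F_l^{\bf R}(U_{l-1})+e(r). \label{sel}\ee
It exists because $e(r)\to\infty$. Chaining these $m$ inequalities and using (\ref{claim}) and (\ref{basic}), we obtain
\be \|T\|\le e^{2/m}\big\{(1+2/\sqrt m)\,q(|{\bf R}|)+4Mm^2|{\bf R}|^2\big\}. \label{path}\ee
Now fix a nonrandom ${\bf r}$. On $\{{\bf R}={\bf r}\}$, for each $l$ with $r_l\ge2$, inequality (\ref{sel}) with $F_l^{\bf r}$ and $r=r_l-1$ fails. This failure is an event in $\F_{n_l}$, and by Lemma \ref{L1} its conditional probability given $\F_{n_{l-1}}$ is at most $m\exp(-(r_l-1)^2/2)$. Successive conditioning gives
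$$\PP\{{\bf R}={\bf r}\}\le m^m\exp\Big(-\frac12\sum_{l=1}^m(r_l-1)^2\Big).$$
Consequently $\E\exp\big(|{\bf R}|^2/(2(1+1/m)^2)\big)$ is bounded by a constant $C(m)$, and
$$\PP\{|{\bf R}|>(1+1/m)u\}\le C(m)e^{-u^2/2}.$$
Together with (\ref{path}) and (\ref{basic}), this yields (\ref{up}) when $m=m(\epsilon)$ is large enough. $\Box$

\subsection{The lower estimate}

We use Cram\'er's change of measure with a predictable tilt. By monotonicity of $q$ it suffices to prove (\ref{low}) for $u\ge1$. Put $\delta=\epsilon/6$ and $q=q(u)$, and choose $\phi\in\D_n$ with $\E\,\phi(T)+uv(\phi)\ge(1-\delta)q$. Let $\mu$ be the law of $X$, and let
$$\bar\sigma(f)=(\mathrm{Var}f(Y))^{1/2},\qquad s_i=\E\,\bar\sigma(\phi_{i-1}),\qquad s=\Big(\sum_{i=1}^ns_i^2\Big)^{1/2}.$$
Put $\rho_i=(1-\delta)us_i/s$, or $\rho_i=0$ if $s=0$. Define $\F_{i-1}$-measurable random functions on $B$ by
$$g_i(x)=\frac{\rho_i\,\phi_{i-1}(y(x)-\E Y)}{\bar\sigma(\phi_{i-1})\vee(2M\rho_i/\delta)},$$
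with $g_i=0$ if $\rho_i=0$. Then $|g_i|\le\delta$, $\int g_i\,d\mu=0$, $\int g_i^2\,d\mu\le\rho_i^2$, and
\be \int g_i(x)\,\phi_{i-1}(y(x))\,\mu(dx)\ge\rho_i\bar\sigma(\phi_{i-1})-2M\rho_i^2/\delta. \label{gain}\ee
On an enlarged space let $X_1',\ldots,X_n'$ be conditionally independent given $\F_n$, where $X_i'$ equals $X_i$ with probability $1-\delta$ and is otherwise drawn from the law $(1+g_i/\delta)\,d\mu$. Put $T'=\sum_iy(X_i')$.

We first bound $\E\|T'\|$ from below. We have
$$\E[T'\,|\,\F_n]=T-\delta(T-\E T)+\sum_{i=1}^n\int g_i\,y\,d\mu,$$
and the $i$-th integral is $\F_{i-1}$-measurable. So (\ref{gain}) gives
$$\E\|T'\|\ge\E\,\phi(T')\ge\E\,\phi(T)-2\delta\E\|T\|+(1-\delta)us-2Mu^2/\delta.$$
Here $\E\|T\|\le q$ and $us\le u\tau\le q$. Moreover $v(\phi)\le s+M+\sqrt n\|\E Y\|$, and
$$u\sqrt n\|\E Y\|\le\delta n\|\E Y\|+u^2\|\E Y\|/\delta\le\delta q+Mu^2/\delta.$$
It follows that
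\be \E\|T'\|\ge(1-5\delta)q-4Mu^2/\delta. \label{mean}\ee

Next we compare the laws of $T$ and $T'$. Given $\mathcal G_{i-1}$, the $\sigma$-field generated by $(X_j,X_j')_{j<i}$, the law of $X_i'$ is $(1+g_i)\,d\mu$. Put $\mathcal L=\prod_i(1+g_i(X_i'))$. Successive conditioning shows that the $X_i'$ are i.i.d.\ with law $\mu$ under $\mathcal L^{-1}d\PP$, and that $\E\mathcal L\le\prod_i(1+\rho_i^2)\le e^{u^2}$. In particular,
\be \PP\{\|T\|\ge t\}=\E\big[\mathcal L^{-1}I\{\|T'\|\ge t\}\big], \label{cm}\ee
and by Cauchy-Schwarz, $\PP\{\|T'\|\ge t\}\le e^{u^2/2}\,\PP\{\|T\|\ge t\}^{1/2}$. Let $R=q+Mu^2$. Applying (\ref{up}) at $\theta u$ and using (\ref{basic}), we find an absolute constant $C_1$ with
$$\PP\{\|T'\|\ge C_1\theta^2R\}\le C_1e^{u^2/2-\theta^2u^2/4}\le C_1e^{-\theta^2/8},\qquad\theta\ge2.$$
Hence $\E\|T'\|^2\le C_2R^2$ for an absolute constant $C_2\ge1$. Put $t=\E\|T'\|-\delta R$. If $t\ge0$, then $\E\|T'\|\le t+(C_2R^2\,\PP\{\|T'\|\ge t\})^{1/2}$. So in all cases
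\be \PP\{\|T'\|\ge t\}\ge p_0:=\delta^2/C_2. \label{pz}\ee

Finally, for $|g|\le\delta$ we have
$$(1+g)\log(1+g)\le g+\frac{g^2}{2(1-\delta)},\qquad(1+g)\log^2(1+g)\le g^2.$$
Thus $\log\mathcal L$ is the sum of a predictable part which is at most $(1-\delta)u^2/2$ and a centered martingale part of variance at most $u^2$. Let $A=(2/p_0)^{1/2}$. By Chebyshev's inequality, with probability at least $1-p_0/2$,
$$\log\mathcal L\le(1-\delta)u^2/2+Au\le u^2/2+A^2/(2\delta).$$
From (\ref{cm}) and (\ref{pz}) we get $\PP\{\|T\|\ge t\}\ge(p_0/2)e^{-A^2/(2\delta)}e^{-u^2/2}$. Since $t\ge(1-6\delta)q-5Mu^2/\delta$ by (\ref{mean}), this proves (\ref{low}). $\Box$

\subsection{Proof of Theorem \ref{T4}}

The truncation follows the idea of Einmahl and Li (2008, Sect.\ 3). By scaling let $x=1$. We may assume that $\Delta$ is positive and smaller than a given constant depending on $p$ and $\epsilon$, since the assertion is otherwise trivial for large $C$. Put
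$$\delta=\epsilon/5,\qquad M=\Delta^{1/(2p)},\qquad u_0=\sqrt{2\log(1/\Delta)}.$$
Let $\tilde T$ and $\tilde q$ belong to $\tilde Y=YI\{\|Y\|\le M\}$, and let $C_3$ be the constant $C(\delta)$ of Proposition \ref{P}. Each of $n\PP\{\|Y\|>M\}$, $n\E\|Y-\tilde Y\|$ and $n\E\|Y-\tilde Y\|^2$ is at most $\Delta^{1/2}$. Hence, for small $\Delta$ and all $u\le u_0$,
$$|q(u)-\tilde q(u)|\le\Delta^{1/2}+u_0\Delta^{1/4}\le\delta,\qquad C_3M(1+u^2)\le\delta.$$
If $\|T-\tilde T\|>\delta$, then two of the $\|Y_i\|$ exceed $M$ or one exceeds $\delta$. So
$$\PP\{\|T-\tilde T\|>\delta\}\le(1+\delta^{-p})\Delta.$$

For the upper estimate let $u=u_0\wedge\sqrt{2J(1-\epsilon)}$; we may assume $u>0$. By (\ref{inv}), $q(u)\le1-\epsilon$, so $\tilde q(u)\le1-4\delta$. As $(1+\delta)(1-4\delta)+2\delta<1$, inequality (\ref{up}) gives
$$\PP\{\|T\|>1\}\le C_3e^{-u^2/2}+(1+\delta^{-p})\Delta,$$
and $e^{-u^2/2}\le e^{-J(1-\epsilon)}+\Delta$.

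For the lower estimate let $u=\sqrt{2J(1+\epsilon)}$. If $u>u_0$, then $e^{-J(1+\epsilon)}\le\Delta$ and there is nothing to prove. Otherwise $q(u)\ge1+\epsilon$, so $\tilde q(u)\ge1+4\delta$. As $(1-\delta)(1+4\delta)-2\delta>1$, inequality (\ref{low}) gives
$$C_3^{-1}e^{-u^2/2}\le\PP\{\|T\|>1\}+(1+\delta^{-p})\Delta.$$
The assertion follows with a larger constant. $\Box$

\section{Proof of Theorem \ref{T1}}

We may take $p\ge2$. For later use we allow any non-decreasing truncation levels $d_n$ with $d_n=O(c_n)$ and $\sum_n\PP\{\|X\|>d_n\}<\infty$. By (\ref{star}), $d_n=c_n$ is such a choice. Put
$$\pi_n(\lambda)=\PP\{\|S_n\|>\lambda c_n\},\qquad\Delta_n=n\E(1\wedge\|X\|/c_n)^p+n\PP\{\|X\|>d_n\}.$$
The sequence $\Delta_n/n$ is summable and non-increasing, so $\Delta_n\to0$. We have $\PP\{S_n\ne S_n(d_n)\}\le\Delta_n$, and Theorem \ref{T4} for $Y=XI\{\|X\|\le d_n\}$ gives, with $C$ independent of $n$,
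\be C^{-1}e^{-J_n((1+\epsilon)\lambda c_n,d_n)}-C\Delta_n\le\pi_n(\lambda)\le Ce^{-J_n((1-\epsilon)\lambda c_n,d_n)}+C\Delta_n. \label{two}\ee
Consequently
\be \inf\Big\{\lambda>0:\sum_n\frac1ne^{-J_n(\lambda c_n,d_n)}<\infty\Big\}=\Lambda_1:=\inf\Big\{\lambda>0:\sum_n\frac{\pi_n(\lambda)}n<\infty\Big\}. \label{ser}\ee
By the zero-one law, $\limsup_n\|S_n\|/c_n$ is a.s.\ equal to a constant $\Lambda\in[0,\infty]$. It remains to show that $\Lambda=\Lambda_1$. For regular sequences, criteria of this type go back to Kesten (1970). We give a proof since our $c_n$ is only monotone. We may assume that $\Lambda\wedge\Lambda_1<\infty$.

\begin{lem}\label{L2}
There is $A<\infty$ such that for every $\eta>0$ and all large $n$,
$$\PP\{\|x+S_k\|\ge\|x\|-A\eta c_n\}\ge1/2,\qquad x\in B,\ 0\le k\le\eta n.$$
\end{lem}
{\bf Proof.} There are $\lambda>0$ and $k_n\in[n/2,n]$ with $\PP\{\|S_{k_n}\|>\lambda c_n\}\to0$. If $\Lambda<\infty$, take $k_n=n$. If $\Lambda_1<\infty$, take $\lambda>\Lambda_1$ and let $k_n$ minimize $\pi_k(\lambda)$ over $[n/2,n]$. Apply Theorem \ref{T4} to $k_n$ copies of $Y=XI\{\|X\|\le c_n\}$. It shows that $J(2\lambda c_n)\to\infty$, so by (\ref{inv}), for each fixed $u$, $q(u)\le2\lambda c_n$ eventually. By (\ref{basic}),
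$$n\|\E Y\|\le4\lambda c_n\mbox{ eventually},\qquad nH(c_n)=o(c_n^2).$$
Let $A=4\lambda+1$ and choose $f\in B_1^*$ with $f(x)=\|x\|$. Then $\|x+S_k\|\ge\|x\|+f(S_k)$, and by Chebyshev's inequality,
$$\PP\{f(S_k)<-A\eta c_n\}\le\eta n\PP\{\|X\|>c_n\}+nH(c_n)/(\eta c_n^2)\to0.\quad\Box$$

\begin{lem}\label{L3}
For integers $N\ge m\ge2$ and $t>0$ there is $k\in\{\lfloor N/m\rfloor,\lceil N/m\rceil\}$ with
$$\PP\{\|S_N\|>t\}\le m\,\PP\{\|S_{N-k}\|>(1-1/m)t\}.$$
\end{lem}
{\bf Proof.} Split $S_N$ into $m$ block sums $Z_l$ of these two lengths, and use $(m-1)S_N=\sum_{l=1}^m(S_N-Z_l)$. $\Box$\medskip

In the rest of this section $m\ge3$ is fixed and $\eta=2/m$.

\subsection{The upper bound part}

Suppose that $\sum_n\pi_n(\lambda)/n<\infty$. Take $\rho>1$ with $\rho^2(1-1/m)<1$, let $n_j=\lfloor\rho^j\rfloor$, and define $\lambda_m$ by
$$(1-1/m)(\lambda_m-A\eta)-A\eta=\lambda.$$
Let $j$ be large, $N=n_{j+1}$ and $n_{j-1}<n\le n_j$. Then $N-n_j\le\eta n_j$, and $0\le n-(N-k)\le\eta n_j$ for both values of $k$ in Lemma \ref{L3}. We use in turn Lemma \ref{L2} at a first passage time, Lemma \ref{L3}, and Lemma \ref{L2} again:
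\begin{align*}
\PP\Big\{\max_{n_j\le i\le N}\|S_i\|>\lambda_mc_{n_j}\Big\}&\le2\,\PP\{\|S_N\|>(\lambda_m-A\eta)c_{n_j}\}\\
&\le2m\,\PP\{\|S_{N-k}\|>(\lambda+A\eta)c_{n_j}\}\\
&\le4m\,\PP\{\|S_n\|>\lambda c_{n_j}\}\le4m\,\pi_n(\lambda).
\end{align*}
Since $\sum_{n_{j-1}<n\le n_j}1/n\to\log\rho$, the left side is summable in $j$. By Borel-Cantelli, $\Lambda\le\lambda_m$. As $\lambda_m\to\lambda$ for $m\to\infty$, we conclude that $\Lambda\le\Lambda_1$.

\subsection{The lower bound part}

Suppose that $\sum_n\pi_n(\lambda)/n=\infty$. Maximize $\pi_n(\lambda)$ over each block $[2^j,2^{j+1})$ and pass to a suitable arithmetic progression of indices $j$. This gives integers $N_i\ge m$ with $N_i\ge mN_{i-1}$ and $\sum_i\pi_{N_i}(\lambda)=\infty$. By Lemma \ref{L3} there are $k_i\in[N_{i-1},\eta N_i]$ such that the independent events
$$E_i=\{\|S_{N_i}-S_{k_i}\|>(1-1/m)\lambda c_{N_i}\}$$
satisfy $\sum_i\PP(E_i)=\infty$. Put $\lambda_m'=(1-1/m)\lambda-A\eta$. For large $i_0\le i_1$, decompose $\bigcup_{i_0\le i\le i_1}E_i$ according to the last index $i$ for which $E_i$ occurs. The corresponding event and $S_{N_i}-S_{k_i}$ are jointly independent of $S_{k_i}$. So Lemma \ref{L2} gives
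$$\PP\{\|S_{N_i}\|>\lambda_m'c_{N_i}\mbox{ for some }i\ge i_0\}\ge\frac12\,\PP\Big(\bigcup_{i_0\le i\le i_1}E_i\Big).$$
The right side tends to $1/2$ as $i_1\to\infty$. Hence $\Lambda\ge\lambda_m'$, and letting $m\to\infty$ we get $\Lambda\ge\Lambda_1$. Theorem \ref{T1} is proved. $\Box$

\section{Proofs of the remaining results}

{\bf Proof of Corollary \ref{C1}.} (a) Clearly (\ref{star}) implies (\ref{MOM}). Conversely, if $N(x)=\#\{n:c_n\le x\}$, then
$$\sum_n(1\wedge x/c_n)^3\le N(x)+\sum_{n>N(x)}\Big(\frac{N(x)+1}n\Big)^{3/2}\le3N(x)+3,$$
and $\E N(\|X\|)$ is the series in (\ref{MOM}). If this series diverges, so does $\sum_n\PP\{\|X\|\ge mc_n\}$ for every integer $m\ge1$, because $mc_n\le c_{m^2n}$. Then $\limsup\|X_n\|/c_n=\infty$ a.s., and the same follows for $S_n$.

(b) By (\ref{inv}) and (\ref{basic}),
$$\frac{(x-\E\|S_n(c_n)\|)_+^2}{2nH(c_n)}\le J_n(x,c_n)\le\frac{x^2}{2nH(c_n)},$$
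which gives $\alpha_0\le\Lambda_0\le\alpha_0+\beta$. If $\lambda>\Lambda_0$, then $\pi_n(\lambda)\to0$ by Theorem \ref{T1}, so $J_n((1+\epsilon)\lambda c_n,c_n)\to\infty$ by (\ref{two}). Since $J_n(x,c_n)=0$ for $x<\E\|S_n(c_n)\|$, we get $\beta\le(1+\epsilon)\lambda$. $\Box$\medskip

Condition (\ref{LT}) implies $\sum_n\PP\{\|X\|\ge a_n\}<\infty$ and, by dominated convergence,
\be n\E\|X\|I\{\|X\|>a_n\}=o(a_n),\qquad n\E\|X\|^2I\{\|X\|\le a_n\}=o(a_n^2). \label{tr}\ee
The Efron-Stein inequality, applied to $\|x+S_n(a_n)\|$, then yields
\be \sup_{x\in B}\E\,\big|\,\|x+S_n\|-\E\|x+S_n\|\,\big|=o(a_n). \label{ES}\ee

\nin{\bf Proof of Theorem \ref{T2}.} The sequence $\gamma_n$ is non-decreasing. Indeed, for $\phi\in\D_n\subset\D_{n+1}$ we have $\E\,\phi(S_{n+1})=\E\,\phi(S_n)$ and $V_{n+1}(\phi,a_{n+1})\ge V_n(\phi,a_n)$. Also $\gamma_n\ge\E\|S_n\|\vee a_n\sqrt{H(a_n)}\ge ca_n$ for some $c>0$. By Corollary \ref{C1}(a), condition (\ref{star}) holds for $a_n$ and hence for $\gamma_n$. We apply Sect.\ 4 with $c_n=\gamma_n$ and $d_n=a_n$.

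Let $q_n$ be the function $q$ of Sect.\ 3 for $Y=XI\{\|X\|\le a_n\}$, and let $u_n=\sqrt{2LLn}$. By (\ref{tr}), $q_n(u_n)\sim\gamma_n$. If $\lambda<1$, then by (\ref{inv}), $J_n(\lambda\gamma_n,a_n)\le LLn$ eventually, and the first series in (\ref{ser}) diverges. If $\lambda>\theta>1$, then eventually $q_n(\theta u_n)\le\theta q_n(u_n)\le\lambda\gamma_n$. Hence $J_n(\lambda\gamma_n,a_n)\ge\theta^2LLn$, and the series converges. $\Box$\medskip

\nin{\bf Proof of Corollary \ref{C2}.} By uniform integrability,
$$\epsilon_n:=\sup_{f\in B_1^*}\big(\E f^2(X)I\{\|X\|>a_n\}\big)^{1/2}\to0.$$
For $h\in K$, $\phi\in\D_n$ and every $i$,
$$\E\,\phi(h)-\epsilon_n=\E\,\phi_i(h)-\epsilon_n\le\E\,\sigma_{a_n}(\phi_i)\le\E\,\sigma(\phi).$$
Therefore $\gamma_n^--\epsilon_na_n\le\gamma_n\le\gamma_n^+$. The set $K$ lies within distance $\epsilon_n$ of the set $K_Y$ for $Y=XI\{\|X\|\le a_n\}$, and $K_Y$ is totally bounded, as one sees by approximating $Y$ in mean square by simple variables. So $K$ is totally bounded. Since $\gamma_n^+=\E\sup_{h\in K}\|S_n+a_nh\|$, applying (\ref{ES}) on a finite net of $K$ gives $\gamma_n^+\le\gamma_n^-+o(a_n)$. It remains to recall that $\gamma_n\ge ca_n$. $\Box$\medskip

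\nin{\bf Proof of Theorem \ref{T3}.} We write $e_j$ for the unit vectors and $S_n^{(j)}$ for the coordinates of $S_n$. The $\varepsilon$'s are independent random signs, independent of everything else.

(a) Let $X=\varepsilon e_\zeta$, where $p_j=\PP\{\zeta=j\}$ satisfies
$$\sqrt{p_j}=\frac{b\sqrt\pi}{2j\,Lj\,\sqrt{LLj}}\quad\mbox{for all large }j.$$
Then $\|X\|=1$ and $\sigma=1$. The coordinate $S_n^{(j)}$ is a sum of $\nu_j$ random signs, where $\nu_j$ is binomial $(n,p_j)$ and $\E|\sqrt{\nu_j}-\sqrt{np_j}|\le1$. Hence $\E|S_n^{(j)}|=\sqrt{2np_j/\pi}+O(1)$, uniformly in $j$. Use this for $j\le\sqrt n$, and $\E|S_n^{(j)}|\le np_j$ for $j>\sqrt n$. We obtain
$$\E\|S_n\|=\sqrt{2n/\pi}\sum_{j\le\sqrt n}\sqrt{p_j}+O(\sqrt n)\sim ba_n.$$
For finitely supported $h\in\ell_1$, and so by approximation for every $h\in\ell_1$,
$$\E\|S_n+a_nh\|=\E\|S_n\|+a_n\|h\|+o(a_n),$$
because $\E|S_n^{(j)}|\le\sqrt n$. The set $K$ lies in the unit ball and contains the unit vector $\E[\varepsilon X]=(p_j)$. Thus $\gamma_n^-\sim(1+b)a_n$, and Corollary \ref{C2} gives $\Lambda=1+b$.

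(b) Let $t=\lambda-b\in(0,s]$, and let $X^0$ be the variable of (a) with $b/t$ in place of $b$. Then $X=(s\varepsilon',tX^0)$ has $\sigma=s\vee t=s$, $\beta_0=b$ and $\Lambda=s\vee(t+b)=\lambda$.

(c) Let $t_k=\exp\exp(k!)$, and partition the positive integers into sets $I_k$ of size $N_k=\lceil\exp(b^2k!)\rceil$. Let $X=t_k\sum_{j\in I_k}\varepsilon_je_j$ with probability $t_k^{-2}$, $k\ge1$, and $X=0$ otherwise. Then $\E\|X\|^2/LL\|X\|=\sum_k1/k!<\infty$. The coordinates of $X$ are orthonormal, so $\sigma=1$ and $K$ is the unit ball of $\ell_2$.

Let $S_{n,k}$ be the restriction of $S_n$ to $I_k$, and let $\nu_k$ be the number of $i\le n$ with $\|X_i\|=t_k$. Given $\nu_k$, the coordinates of $S_{n,k}/t_k$ are independent sums of $\nu_k$ random signs. Hence
$$\E\|S_{n,k}\|\le\sqrt{2n\log(2N_k)}\wedge(n/t_k).$$
Using the first bound for $t_k\le n$ and the second for $t_k>n$, we find that $\E\|S_n\|\le(b+o(1))a_n$. If $t_k^3\le n\le t_k^5$ and $k\to\infty$, then $\nu_kt_k^2/n\to1$ in probability, and the Berry-Esseen error $O(t_k^{-1/2})$ is $o(1/N_k)$. So $\|S_{n,k}\|$ behaves like the largest modulus of $N_k$ independent normal variables of variance $n$, and
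\be \E\|S_{n,k}\|\sim ba_n\quad\mbox{uniformly for }t_k^3\le n\le t_k^5. \label{rem}\ee
In particular $\beta_0=b$.

For the lower bound on $\Lambda$ let $\theta=b^2/(1+b^2)$ and $t_k^4\le n\le t_k^5$. Let $\phi$ be a signed coordinate functional from $I_k$ which norms $S_{\lfloor\theta n\rfloor,k}$. Then $\phi_i=\phi$ for $i\ge\theta n$, so $V_n(\phi,a_n)\ge(1-\theta)n$. By (\ref{rem}), $\E\,\phi(S_n(a_n))\sim b\sqrt\theta\,a_n$. Thus for
$$\lambda<b\sqrt\theta+\sqrt{1-\theta}=\sqrt{1+b^2}$$
and large $k$ we have $J_n(\lambda a_n,a_n)\le LLn$. The sum of $1/(nLn)$ over $t_k^4\le n\le t_k^5$ tends to $\log(5/4)$, so Theorem \ref{T1} gives $\Lambda\ge\sqrt{1+b^2}$.

For the upper bound let $\delta>0$ and $\lambda^2>(1+\delta)(1+b^2)$. By Sect.\ 4 it suffices to show that
$$\sum_n\frac1n\sum_k\PP\{\|S_{n,k}\|>\lambda a_n\}<\infty.$$
The terms with $t_k>n$ contribute at most $\sum_k\sum_{n<t_k}t_k^{-2}<\infty$. For $t_k\le n$ put $w=\E\nu_k=n/t_k^2$. By Hoeffding's inequality,
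$$\PP\{\|S_{n,k}\|>\lambda a_n,\ \nu_k\le(1+\delta)w\}\le2N_k(Ln)^{-\lambda^2/(1+\delta)}.$$
These terms have a finite total contribution, since $\sum_{t_k\le n}N_k=O((Ln)^{b^2})$. On the remaining event we have $\nu_k>(1+\delta)w$ and $\nu_k>a_n/t_k\ge\sqrt{wk!}$. Hence $\nu_k-w\ge\frac\delta{1+\delta}\max(1,w,\sqrt{wk!})$. By Chebyshev's inequality this event has probability at most
$$C_\delta\min(w,1/w,1/k!)\le C_\delta(k!)^{-1/2}\min(w,1/w)^{1/2}.$$
Since $\sum_nn^{-1}\min(n/t_k^2,t_k^2/n)^{1/2}$ is bounded in $k$, the series converges. So $\Lambda=\sqrt{1+b^2}$.

Finally, for $h\in K$ at most $\delta^{-2}$ coordinates exceed $\delta$ in modulus. Therefore
$$\E\|S_n+a_nh\|\le\E(\|S_n\|\vee a_n)+\delta a_n+\delta^{-2}\sqrt n.$$
With (\ref{ES}) this gives $\limsup_n\gamma_n^-/a_n\le1\vee b<\Lambda$, and the last assertion follows. $\Box$\medskip

\nin{\bf Remark.} For general monotone sequences, (\ref{MOM}) does not imply (\ref{main}), even on the line. Let $n_k=(k!)^2$. For $k\ge2$ let the symmetric variable $X$ have modulus $e^{n_k}$ with probability $1/(kn_k)$, let $X=0$ otherwise, and put $c_n=2e^{n_k}$ for $n_{k-1}<n\le n_k$. Then (\ref{MOM}) holds, and $nH(c_n)/c_n^2=O(1/k)$ on the $k$-th block. Hence $\E|S_n(c_n)|=o(c_n)$ and $\Lambda_0=0$. But $|X_n|=c_n/2$ infinitely often a.s., so $\limsup_n|S_n|/c_n\ge1/4$.

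\begin{center}
{\bf REFERENCES}
\end{center}
\begin{description}
\item {\sc Acosta, A. de, Kuelbs, J. and Ledoux, M.} (1983) An inequality for the law of the iterated logarithm. {\em Lecture Notes in Math.} {\bf 990}, 1--29.
\item {\sc Borell, C.} (2000) Diffusion equations and geometric inequalities. {\em Potential Anal.} {\bf 12}, 49--71.
\item {\sc Bou\'e, M. and Dupuis, P.} (1998) A variational representation for certain functionals of Brownian motion. {\em Ann. Probab.} {\bf 26}, 1641--1659.
\item {\sc Chen, H.-B., Guionnet, A., Ko, J., Lacroix-A-Chez-Toine, B. and Mourrat, J.-C.} (2026) One-sided large deviations for the ground-state energy of spin glasses. arXiv:2603.06368.
\item {\sc Einmahl, U.} (1993) Toward a general law of the iterated logarithm in Banach space. {\em Ann. Probab.} {\bf 21}, 2012--2045.
\item {\sc Einmahl, U. and Li, D.} (2008) Characterization of LIL behavior in Banach space. {\em Trans. Amer. Math. Soc.} {\bf 360}, 6677--6693. Numbering as in arXiv:math/0608687.
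\item {\sc Handel, R. van} (2018) The Borell-Ehrhard game. {\em Probab. Theory Related Fields} {\bf 170}, 555--585.
\item {\sc Kesten, H.} (1970) The limit points of a normalized random walk. {\em Ann. Math. Statist.} {\bf 41}, 1173--1205.
\item {\sc Klass, M.} (1976) Toward a universal law of the iterated logarithm I. {\em Z. Wahrsch. Verw. Gebiete} {\bf 36}, 165--178.
\item {\sc Klein, T. and Rio, E.} (2005) Concentration around the mean for maxima of empirical processes. {\em Ann. Probab.} {\bf 33}, 1060--1077.
\item {\sc Ledoux, M. and Talagrand, M.} (1988) Characterization of the law of the iterated logarithm in Banach spaces. {\em Ann. Probab.} {\bf 16}, 1242--1264.
\item {\sc Ledoux, M. and Talagrand, M.} (1991) {\em Probability in Banach Spaces.} Springer, Berlin.
\item {\sc Mourrat, J.-C.} (2023) Un-inverting the Parisi formula. arXiv:2308.10715.
\end{description}

\end{document}
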